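# Star products and flat $A_\infty$ structures on quasi-Poisson manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct invariant star products, associative up to an associator, on quasi-Poisson manifolds for an arbitrary Lie algebra $\mathfrak g$ and invariant trivector $\phi$. The action is assumed to be either proper, with a mild finiteness condition, or algebraic through a reductive group. For free actions this proves a conjecture of Enriquez and Etingof in the smooth category. Each such star product extends to a flat $A_\infty$ structure on $M\times\mathfrak g[1]$ with undeformed differential, whose classical limit is Merkulov's homotopy Poisson structure.

## 1. Introduction

### 1.1. From quasi-Poisson to quasi-associative

Let $\mathfrak g$ be a finite-dimensional Lie algebra, let $\phi\in(\wedge^3\mathfrak g)^{\mathfrak g}$, and let $\pi$ be a quasi-Poisson structure [AKSM] on a $\mathfrak g$-manifold $M$. When $\phi$ comes from an invariant scalar product, Merkulov [Me] extends $\pi$ to a graded Poisson structure
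$$\mu_\hbar=Q+\hbar\pi+\sum_{n\ge1}\hbar^{2n}\mu_{2n+1}$$
on $\mathcal M=M\times\mathfrak g[1]$. He then quantizes $\mu_\hbar$ by Kontsevich's theorem [Ko], which yields an $A_\infty$-algebra that may be curved. We strengthen his theorem by exhibiting $\mu_\hbar$ as the classical limit of a flat $A_\infty$ structure built from a star product on $M$ itself.

Our first main result is the existence of this star product. There is an associator $\Phi$, depending only on $(\mathfrak g,\phi)$, such that every quasi-Poisson structure has an invariant quantization $\star$ satisfying
$$\star\,(\star\otimes1)=\star\,(1\otimes\star)\,\Phi ,$$
provided the action is of one of the following types.

**(A)** $M$ is a smooth manifold on which a connected Lie group $G$ with Lie algebra $\mathfrak g$ acts properly. Either $\pi_1(G)$ is finite, or a maximal compact subgroup of $G$ has finitely many orbit types in $M$.

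**(B)** $M$ is a smooth complex affine variety, and $\mathfrak g$ acts through the Lie algebra of a reductive group $H$ acting algebraically on $M$.

Type (A) includes all principal bundles, all actions of compact semisimple groups, and all actions of compact connected groups on compact manifolds. Type (B) includes all linear actions of all Lie algebras.

Enriquez and Etingof [EE, §4] introduced this notion of quantization and conjectured its existence for free actions. They also point out that an example of Fronsdal rules out a statement for arbitrary actions. The closest earlier result is due to Halbout [Ha]. It requires a free action and an element $r\in\wedge^2\mathfrak g$ with $[r,r]$ proportional to $\phi$, and it replaces $\mathfrak g$ by a deformation $\mathfrak g_\hbar$. We need none of these three restrictions. Other known cases are $\phi=0$ [Do], certain homogeneous spaces [DO], and spaces obtained by fusion and reduction [LS].

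### 1.2. From dg Poisson to flat $A_\infty$

Our second main result extends any such star product to an $A_\infty$ structure on $\mathcal O(\mathcal M)[[\hbar]]$ with zero curvature and
$$\mathsf m_1=Q,\qquad \mathsf m_2=\star,\qquad \mathsf m_n=\hbar^{n-1}\mu_n+O(\hbar^n)\quad(n\ge3).$$
The higher operations come from universal *quantum Jacobiators*. These exist for every $(\mathfrak g,\phi)$, and their leading terms are the higher Jacobiators of [Me]. We do not treat the quasi-BV part of [Me].

### 1.3. Structure of the paper

In §2 we construct the star product (Main Theorem 2.8). We use Tamarkin's application [Ta] of Etingof–Kazhdan dequantization [EK], as Halbout does, and §2.4 adapts a construction of Dolgushev, Tamarkin and Tsygan [DTT]. The new steps are §2.5, where the associator arises from a curved Maurer–Cartan equation, and §2.6, which makes that equation homotopy invariant. The second step is in the spirit of Safronov's description of quasi-Poisson spaces as shifted coisotropic structures [Sa]. In §3 we construct the $A_\infty$ extension (Main Theorem 3.4) and give examples.

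### 1.4. Some notation

The ground field $\mathbb K$ is $\mathbb R$ or $\mathbb C$, and repeated indices are summed. Operads are non-symmetric. We write $\mathcal O$ for smooth or regular functions, as appropriate.

The symbol $\mathrm{hkr}$ denotes the skew-symmetrization map from polyvectors to Hochschild cochains. It is the identity on functions and vector fields, and it is normalized to induce a morphism of Lie algebras on cohomology. In particular $\mathrm{hkr}(\pi)=\frac12\{\ ,\ \}$.

## 2. Quasi-Poisson structure as the classical limit of a star product

### 2.1. Associators and star products

Fix a basis $e_a$ of $\mathfrak g$ with structure constants $C_{ab}^c$, and write $\phi=\phi^{abc}e_a\wedge e_b\wedge e_c$. For an action $\iota$ put $\iota_a=\iota(e_a)$. A *quasi-Poisson structure* is an invariant bivector $\pi$ with $\frac12[\pi,\pi]=\iota(\phi)$.

An *associator for $\phi$* is an invariant series $\Phi=1+\hbar^2\mathrm{hkr}(\phi)+O(\hbar^3)$ in $U\mathfrak g^{\otimes3}[[\hbar]]$ satisfying $(1\otimes\epsilon\otimes1)\Phi=1$ and
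$$\Phi^{2,3,4}\,\Phi^{1,23,4}\,\Phi^{1,2,3}=\Phi^{1,2,34}\,\Phi^{12,3,4}.\tag{1}$$
Associators exist for every $\phi$ [Dr].

A *$\Phi$-star product for $\pi$* is a series $m=m_0+\hbar m_1+\cdots$ of invariant bidifferential operators. Here $m_0$ is the usual product, $m_1(f,g)-m_1(g,f)=\{f,g\}$, and
$$m\circ_1m=(m\circ_2m)\,\Phi.\tag{2}$$

We use two standard facts from [Dr]. First, let $F=1+O(\hbar^2)$ be invariant in $U\mathfrak g^{\otimes2}[[\hbar]]$. The *twist*
$$m\mapsto mF,\qquad \Phi\mapsto(F^{1,23}F^{2,3})^{-1}\Phi\,F^{12,3}F^{1,2}$$
preserves (1) and (2). Second, skew-symmetrization identifies the cohomology of the co-Hochschild complex $(U\mathfrak g^{\otimes\bullet})^{\mathfrak g}$ with $(\wedge^\bullet\mathfrak g)^{\mathfrak g}$.

### 2.2. The Lie bialgebra of an operad

Let $\mathfrak L(W)$ be the cofree conilpotent Lie coalgebra on a graded space $W$. It is spanned by words $w_1|\cdots|w_n$ modulo shuffles. We write $\mathrm{pr}$ for the projection to $W$. The main external input is the following.

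**2.2.1. Theorem** (Tamarkin [Ta]; see [Hi, §§6–7], [CV]). *Suppose the tensor coalgebra of $W$ is a dg bialgebra, with components $b_n$ of the differential and $b_{p,q}$ of the product. Then $\mathfrak L(W)$ is a dg Lie bialgebra. The components of its differential $d'$ and of its bracket are universal linear combinations of composites of the $b_n$ and $b_{p,q}$. On one-letter words, $d'=b_1$ and the bracket is the commutator of $b_{1,1}$. On two-letter words, $\mathrm{pr}\,d'$ is the symmetrized product $b_2$.*

For degree reasons the bracket involves only the $b_{p,q}$.

Let $X$ be an operad, and let $W=\bigoplus_{n\geq 0} X(n)$ with $X(n)$ in degree $n-1$. The brace operations make the tensor coalgebra of $W$ a bialgebra [GV], which we equip with the zero differential. We obtain a graded Lie bialgebra $\mathfrak L(X)$, functorial in $X$. Its bracket extends the Gerstenhaber bracket. Moreover, $\ell(u,v):=\mathrm{pr}[u,v]$ is a universal combination of operadic composites of the letters of $u$ and $v$, each used once. No associative product in $X$ is needed.

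**2.2.2. Lemma.** *For $\xi\in X(1)$, the operator $\mathrm{ad}_\xi$ acts on words letter by letter.*

*Proof.* The map $w\mapsto[\xi,w]$ is a derivation of the operad $X$. Its letterwise extension $\tau_\xi$ is therefore a derivation and a coderivation of $\mathfrak L(X)$. So is $\mathrm{ad}_\xi$, because $\xi$ has zero cobracket.

The difference $\sigma_\xi=\tau_\xi-\mathrm{ad}_\xi$ kills one-letter words, so $[\sigma_\alpha,\mathrm{ad}_\beta]=0$ for $\alpha,\beta\in X(1)$. Hence
$$[\sigma_\alpha,\sigma_\beta]=[\tau_\alpha-\mathrm{ad}_\alpha,\tau_\beta]=\sigma_{[\alpha,\beta]}.$$

Suppose that $\mathrm{pr}\,\sigma_\xi(w_1|\cdots|w_q)\ne0$ for some $X,\xi,w_i$, and take $q\ge2$ minimal. We may assume that $X$ is freely generated by $\xi,w_1,\dots,w_q$. Substitute $\xi=\alpha\beta-\beta\alpha$, with new free generators $\alpha,\beta$ of arity one. This substitution is injective on the span of the trees containing $\xi$ once. Thus $\sigma_{[\alpha,\beta]}$ is nonzero on a word of length $q$.

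But $[\sigma_\alpha,\sigma_\beta]$ shortens words by at least $2(q-1)\ge q$ letters. This contradiction shows that $\sigma=0$. ∎

### 2.3. The associated Gerstenhaber algebra

Put $\mathcal G(X)=S^{\ge1}(\mathfrak L(X)[-1])$. The bracket makes it a Gerstenhaber algebra, and the cobracket gives it a differential $\delta$. The one-letter words form a copy of $X$, with $X(n)$ in degree $n$. We denote the projection onto them again by $\mathrm{pr}$.

By Koszul duality of the Lie and commutative operads, there is an operator $h$ with
$$\delta h+h\delta=1-\mathrm{pr},\qquad h^2=h\,\mathrm{pr}=\mathrm{pr}\,h=0 .$$
It is natural in $W$, so it only permutes and regroups letters, and it lowers the number of factors by one. For $x\in X$ the operator $\mathrm{ad}_x$ preserves the number of factors. Hence $1+h\,\mathrm{ad}_x$ is invertible.

A Lie morphism $\iota:\mathfrak g\to X(1)$ gives an action $[\iota_a,\cdot]$ on $\mathcal G(X)$, which commutes with $h$ by Lemma 2.2.2. It also gives a $\delta$-closed element $\phi=\phi^{abc}\iota_a\iota_b\iota_c$ of degree 3. This element has zero bracket with every invariant element.

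### 2.4. A resolution of polyvector fields

Let $A$ be a commutative unital algebra with product $m_0$. Let $L\subset\mathrm{Der}A$ be a Lie subalgebra which is a projective $A$-submodule, and put $T=\wedge_AL$. Let $D$ be an operad of multilinear operators on $A$, with $D(0)=A$, which contains $L$ and $m_0$.

Since $[m_0,m_0]=0$, the operator $d=\mathrm{ad}_{m_0}$ is a differential on $\mathfrak L(D)$. We give $\mathcal G(D)$ the differential $\mathsf d=\delta+d$. By the perturbation lemma, the inclusion of the Hochschild complex $(D,d)$ into $(\mathcal G(D),\mathsf d)$ is a homotopy equivalence. The homotopies are built from $h$ and $d$.

Let $\mathfrak x_0$ be spanned by the words $a_1|\cdots|a_n$, and $\mathfrak x_1$ by the words $\xi|a_1|\cdots|a_n$, where $a_i\in A$ and $\xi\in L$. Put
$$\mathfrak x=\mathfrak x_0\oplus\mathfrak x_1,\qquad \mathcal R=S^{\ge1}(\mathfrak x[-1])\subset\mathcal G(D).$$
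Let $p:\mathcal R\to T$ be the algebra map which keeps one-letter words and kills longer ones.

The following is a version of the main step of [DTT]. We include a proof because our differential is defined differently.

**2.4.1. Proposition.** *For a suitable universal choice of the sign of the cobracket, $\mathcal R$ is a dg Gerstenhaber subalgebra of $\mathcal G(D)$, and $p$ is a surjective quasi-isomorphism of dg Gerstenhaber algebras.*

*Proof.* **The bracket.** The space $W$ lives in degrees $\ge-1$, and letters from $A$ have degree $-1$. So for words $u,v\in\mathfrak x$ we have $\ell(u,v)=0$ unless one of them is a single letter from $L$. Lemma 2.2.2 now gives $\ell(u,v)=[\mathrm{pr}\,u,\mathrm{pr}\,v]$.

An element of $\mathfrak L(D)$ is determined by its projection and its cobracket. The cocycle identity and induction on length therefore give $[\mathfrak x_i,\mathfrak x_j]\subset\mathfrak x_{i+j-1}$, where $\mathfrak x_{-1}=0$. It follows that $p$ respects brackets.

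**The differential.** We have $da=d\xi=0$. For degree reasons, $\mathrm{pr}\,d$ vanishes on words in $\mathfrak x$ with three or more letters from $A$. The remaining components are composites of $m_0$ and the letters, so
$$d(a|b)=k\,ab,\qquad d(\xi|a)=\alpha\,a\xi+\beta\,\xi(a)\,\mathrm{id},\qquad \mathrm{pr}\,d(\xi|a|b)=\gamma\,\xi(a)b+\gamma'a\,\xi(b).$$
The constants are universal, so we may compute them for a polynomial algebra and its full Hochschild complex.

By universality, $\ell(x,a|b)=k\,x(a,b)$ for every symmetric $x\in D(2)$. Let $d'$ be the differential given by Theorem 2.2.1 for the Hochschild differential and the cup product. For $u\in D(1)$, apply $\mathrm{pr}\,d'$ to
$$[u,a|b]=u(a)|b+a|u(b).$$
The Leibniz rule gives $\ell([m_0,u],a|b)=\pm[m_0,u](a,b)$, so $k=\pm1$. We choose the sign of the cobracket so that $p\,\mathsf d(a|b)=0$.

Since $d^2(\xi|a)=0$, the operator $d(\xi|a)$ is a derivation, so $\beta=0$. Hence $d$ preserves $\mathfrak x$.

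Put $e=p\,\mathsf d$. It is a derivation along $p$ of both the product and the bracket, and it vanishes on $\mathfrak x_0$. As $[\xi|a,b]\in\mathfrak x_0$, we get $[e(\xi|a),b]=0$ for all $b$. So $e(\xi|a)=0$ and $\alpha=\pm1$.

Finally, $e\,\mathsf d(\xi|a|b|c)=0$ reads
$$\pm e(a\xi|b|c)\pm e(\xi|ab|c)\pm e(\xi|a|bc)\pm c\,e(\xi|a|b)=0 .$$
The coefficients of $bc\,\xi(a)$ and $ab\,\xi(c)$ are $\gamma$ and $\gamma'$, each multiplied by a sum of three signs. Hence $\gamma=\gamma'=0$. Thus $e=0$, and $d$ is the Harrison differential on $\mathfrak x$.

**The cohomology.** Grade $\mathcal R$ by the number $j$ of letters from $L$. For $j=0$, the map $p$ is the bar-cobar resolution of $A$. So
$$S_0:=S(\mathfrak x_0[-1])\longrightarrow A_+:=\mathbb K\oplus A$$
is a quasi-isomorphism.

For $j\ge1$, the component is $S^j_{S_0}(N)$, where $N=S_0\otimes\mathfrak x_1[-1]$ is semi-free over $S_0$. It is therefore quasi-isomorphic to $S^j_{A_+}(A_+\otimes_{S_0}N)$. The complex $A_+\otimes_{S_0}N$ is the bar resolution of the $A_+$-module $L[-1]$. This module is projective, since $A_+\cong\mathbb K\times A$, so the resolution is a homotopy equivalence. Symmetric powers preserve homotopy equivalences, and $S^j_{A_+}(L[-1])=T^j$. ∎

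**2.4.2. Lemma.** *Let $c\in D(j)$ be a Hochschild cocycle which is cohomologous in $\mathcal G(D)$ to a cocycle $w\in\mathcal R$. Then the skew-symmetrization of $c$ is $\mathrm{hkr}(pw)$.*

*Proof.* Both $H^0(\mathcal G(D))$ and $H^0(\mathcal R)$ are identified with $A$ by the inclusion of $A$. Hence
$$[\dots[c,f_1],\dots,f_j]=[\dots[pw,f_1],\dots,f_j]\qquad(f_i\in A).$$
These iterated brackets compute the skew-symmetrizations of $c$ and of $\mathrm{hkr}(pw)$. ∎

### 2.5. The universal associator

**2.5.1. Proposition.** *There is an invariant series $\Phi=1+\hbar^2\Phi_2+\cdots$ in $U\mathfrak g^{\otimes3}[[\hbar]]$ which satisfies (1), for which $\Phi_2$ has skew-symmetrization $\mathrm{hkr}(\phi)$, and which has the following property.*

*Let $X$ be an operad with a Lie morphism $\mathfrak g\to X(1)$. Let $P\in\mathcal G(X)^2[[\hbar]]$ be invariant, with constant term in $X(2)$, and suppose that*
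$$\delta P+\tfrac12[P,P]=\hbar^2\phi,\qquad hP=0.\tag{3}$$
*Then $m=\mathrm{pr}\,P$ satisfies (2), and $P=m+O(\hbar^2)$.*

*Proof.* **Construction of $\Phi$.** Write $P=m+Y$. Applying $h$ to (3) gives
$$Y=h\big(\hbar^2\phi-[m,Y]-\tfrac12[Y,Y]\big).\tag{4}$$
For any invariant $m\in X(2)[[\hbar]]$, equation (4) has a unique solution $Y(m)$ divisible by $\hbar$, because $1+h\,\mathrm{ad}_m$ is invertible. This solution is invariant, is $O(\hbar^2)$, and is natural in $(X,\iota,m)$.

For $P=m+Y(m)$ put
$$E=\delta P+\tfrac12[P,P]-\hbar^2\phi,\qquad R=\mathrm{pr}\,E\in X(3)[[\hbar]].$$
By (4) we have $hE=0$.

Consider the universal case. The operad $\mathcal F$ generated by $U\mathfrak g$ in arity one and by an invariant binary element $m$ has the following form: $\mathcal F(n)$ is the free right $U\mathfrak g^{\otimes n}$-module on the bracketings of $n$ letters. In $\mathcal F$ we therefore have
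$$R=(m\circ_1m)\,u-(m\circ_2m)\,v$$
for unique invariant series $u,v=1+O(\hbar^2)$. Set $\Phi=vu^{-1}$. By naturality the same formula for $R$ holds in every $X$. Equation (3) implies $R=0$, which is (2).

**The pentagon.** We work in $\mathcal F$. Since $[P,\phi]=0$, we have $\delta E+[P,E]=0$. Together with $hE=0$ this gives $E=R-h[P,E]$. Hence
$$E=(1+h\,\mathrm{ad}_P)^{-1}R,\qquad \mathrm{pr}\big[P,(1+h\,\mathrm{ad}_P)^{-1}R\big]=0.\tag{5}$$

At each order in $\hbar$, the second expression is a combination of composites of elements $\iota_a$, copies of $m$, and exactly one $R$. It has arity 4, so exactly one $m$ occurs. As $m$ and $R$ are invariant, every $\iota_a$ can be moved to the inputs. With $R'=Ru^{-1}$ we obtain a relation
$$(m\circ_1R')w_1+(R'\circ_2m)w_2+(m\circ_2R')w_3+(R'\circ_1m)w_4+(R'\circ_3m)w_5=0,$$
where $w_i\in U\mathfrak g^{\otimes4}[[\hbar]]$. Modulo $\hbar$ the expression in (5) is $[m,R]$, so each $w_i\equiv\pm1$ is invertible.

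Comparing the coefficients of the five bracketings gives
$$w_4=-w_1,\qquad w_2=\Phi^{1,2,3}w_1,\qquad w_3=\Phi^{1,23,4}w_2,\qquad w_5=\Phi^{12,3,4}w_4,$$
$$\Phi^{2,3,4}w_3+\Phi^{1,2,34}w_5=0 .$$
Since $w_1$ is invertible, (1) follows.

**The leading term.** Let $A$ be the algebra of functions on the formal group of $\mathfrak g$, with $L=A\otimes\mathfrak g$. Take $X=D$ and $m=m_0$. The coefficient of $\hbar^2$ in $E$ is $\mathsf dY_2-\phi$, where $Y_2$ is the corresponding coefficient of $Y$. By (5) it also equals $-(m_0\circ_1m_0)\Phi_2$.

So $(m_0\circ_1m_0)\Phi_2$ is cohomologous to $\phi\in\mathcal R$. Lemma 2.4.2 gives the claim about $\Phi_2$, because $U\mathfrak g^{\otimes3}$ embeds in $D(3)$. ∎

**2.5.2. Normalization.** The series $\Phi$ is a twist of an associator for $\phi$. Indeed, $\Phi_2$ is a cocycle by (1), so a first twist makes it equal to $\mathrm{hkr}(\phi)$. Applying the counit to the two middle factors of (1) then gives
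$$(1\otimes\epsilon\otimes1)\Phi=\rho\otimes\rho',$$
where $\rho=(1\otimes\epsilon\otimes\epsilon)\Phi$ and $\rho'=(\epsilon\otimes\epsilon\otimes1)\Phi$ are central and equal to $1+O(\hbar^3)$. The twist by $\rho^{-1}\otimes\rho'$ removes this term.

### 2.6. The Chevalley–Eilenberg model of the quasi-Poisson equation

Taking invariants need not preserve the quasi-isomorphism $p$. We therefore extend equation (3) to Lie algebra cochains.

Let $(\mathcal G,\mathsf d)$ be a dg Gerstenhaber algebra with a Lie morphism $\iota$ from $\mathfrak g$ to its degree one cocycles. Let $\eta^a$ be the odd generators of $\wedge\mathfrak g^*$, and put $\partial_a=\partial/\partial\eta^a$. On $\wedge\mathfrak g^*\otimes\mathcal G$, let $d_0$ be the sum of $\mathsf d$ and the differential of $\wedge\mathfrak g^*$. The total Chevalley–Eilenberg differential is
$$d_C=d_0+[\eta^a\iota_a,\cdot].$$

Fix a subalgebra $\mathfrak k\subset\mathfrak g$. Let $C(\mathcal G)$ be the relative complex, consisting of the $\mathfrak k$-invariant elements killed by contraction with $\mathfrak k$. For $\Pi\in\hbar\,C(\mathcal G)^2[[\hbar]]$ put
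$$\theta_a=\iota_a+\partial_a\Pi,\qquad z^a=3\phi^{abc}\theta_b\theta_c,$$
$$\kappa(\Pi)=d_C\Pi+\tfrac12[\Pi,\Pi]-\hbar^2\phi^{abc}\theta_a\theta_b\theta_c,\qquad \nabla_\Pi=d_C+[\Pi,\cdot]-\hbar^2z^a\partial_a .$$
Contractions with $\mathfrak k$ kill the $\theta_a$. Hence $\kappa(\Pi)$ lies in $C(\mathcal G)[[\hbar]]$, and $\nabla_\Pi$ preserves this space. If $\Pi\in\mathcal G^{\mathfrak g}[[\hbar]]$, then
$$\kappa(\Pi)=\mathsf d\Pi+\tfrac12[\Pi,\Pi]-\hbar^2\phi .$$

**2.6.1. Lemma.** *(i) $\nabla_\Pi\kappa(\Pi)=0$.*

*(ii) Suppose $\kappa(\Pi)=0$. For any $\lambda\in C(\mathcal G)^1$ and $n\ge1$, the equation $\kappa=0$ has a solution of the form $\Pi+\hbar^nd_C\lambda+O(\hbar^{n+1})$.*

*Proof.* (i) Put
$$\Theta=\eta^a\iota_a+\Pi,\quad \nabla=d_0+[\Theta,\cdot],\quad \Omega=d_0\Theta+\tfrac12[\Theta,\Theta],\quad \Lambda=\phi^{abc}\theta_a\theta_b\theta_c .$$
Then $\theta_a=\partial_a\Theta$, $\kappa=\Omega-\hbar^2\Lambda$ and $\nabla\Omega=0$. Differentiating $\Omega$ gives
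$$\partial_a\Omega=-C_{ab}^c\eta^b\theta_c-\nabla\theta_a .$$
The invariance of $\phi$ implies $z^aC_{ab}^c\theta_c=0$. Therefore
$$\nabla\Lambda=z^a\nabla\theta_a=-z^a\partial_a\Omega .$$
Also $z^a\partial_a\Lambda=z^az^b\partial_a\partial_b\Theta=0$, since the $z^a$ are even. Hence
$$\nabla_\Pi\kappa=-\hbar^2\nabla\Lambda-\hbar^2z^a\partial_a\Omega=0 .$$

(ii) Solve $\dot\Pi(t)=\nabla_{\Pi(t)}(\hbar^n\lambda)$ with $\Pi(0)=\Pi$, order by order in $\hbar$. The coefficients are polynomial in $t$. In $\mathcal G\otimes\mathbb K[t,dt]$ we then have
$$\kappa\big(\Pi(t)+dt\,\hbar^n\lambda\big)=\kappa(\Pi(t)).$$
The $dt$-component of (i) is a homogeneous linear differential equation for $\kappa(\Pi(t))$, with coefficients divisible by $\hbar$. The initial value is zero, so $\kappa(\Pi(1))=0$. ∎

### 2.7. The two types of actions

We now choose $A$, $L$, $D$ and $\mathfrak k$.

In type (A), suppose first that $\pi_1(G)$ is finite. We replace $G$ by its universal cover, which still acts properly, and put $K=1$. Otherwise we let $K$ be a maximal compact subgroup. Let $A$, $L$ and $D$ consist of the $K$-finite functions, vector fields and polydifferential operators of finite order, and let $\mathfrak k=\mathrm{Lie}\,K$. Since $A$ is dense in $C^\infty(M)$, the operad $D$ acts faithfully on it.

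In type (B), we take all regular functions, vector fields and polydifferential operators, and put $\mathfrak k=\mathfrak g$. Here $C(\mathcal G)=\mathcal G^{\mathfrak g}$.

**2.7.1. Lemma.** *In both cases:*

*(i) $L$ is projective over $A$, and $T$ is a space of polyvector fields on $M$ containing all invariant ones;*

*(ii) $C(\mathcal R)\to C(T)$ is surjective with acyclic kernel;*

*(iii) $H^2\big(C(\mathcal G(D))/\mathcal G(D)^{\mathfrak g}\big)=0$.*

*Proof.* In type (B), statements (i) and (iii) are clear. The map $p$ is a morphism of complexes of rational $H$-modules. It therefore splits equivariantly and has an equivariantly contractible kernel, which gives (ii).

Now consider type (A).

(i) The group $K$ has finitely many orbit types. By Mostow's theorem [Mo], $M$ embeds equivariantly in a finite-dimensional representation $V$ of $K$. So $TM$ is the image of an invariant projector on $M\times V$. The entries of this projector are $K$-finite. Hence $L$ is a summand of $A\otimes V$, and $\wedge_AL$ is the space of all $K$-finite polyvector fields.

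(ii) Each functor $\mathrm{Hom}_K(\wedge^j(\mathfrak g/\mathfrak k),-)$ is exact on $K$-finite modules. The claim follows from Proposition 2.4.1 and the finite filtration by $j$.

(iii) Let $\mathcal V$ be a $G$-equivariant vector bundle on $M$. Van Est's theorem [Gu] identifies $H^j(\mathfrak g,\mathfrak k;\Gamma(\mathcal V))$ with differentiable group cohomology. This holds for all $j$ when $K$ is maximal compact. It holds for $j\le2$ when $K=1$ and $G$ is simply connected, because such a group is 2-connected. For a proper action, differentiable cohomology vanishes in positive degrees [Cr].

Relative cochains take $K$-finite values, and $D(1)$ is an increasing union of spaces of $K$-finite sections. Therefore
$$H^2(\mathfrak g,\mathfrak k;A)=H^1(\mathfrak g,\mathfrak k;D(1))=0 .$$

The homotopy equivalence $D\to\mathcal G(D)$ is equivariant, so it suffices to show that $H^2(C(D)/D^{\mathfrak g})=0$. A cocycle has components $x_j\in C^j(\mathfrak g,\mathfrak k;D(2-j))$ for $j=0,1,2$. The two vanishing statements let us remove first $x_2$ and then $x_1$ by coboundaries. The remaining component $x_0$ is then invariant. ∎

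### 2.8. Main Theorem

*For every finite-dimensional Lie algebra $\mathfrak g$ and every $\phi\in(\wedge^3\mathfrak g)^{\mathfrak g}$ there is an associator $\Phi$ for $\phi$ such that every quasi-Poisson structure $\pi$ on a $\mathfrak g$-manifold of type (A) or (B) admits a $\Phi$-star product.*

*Proof.* **Lifting.** The element $\hbar\pi$ solves $\kappa=0$ in $C(T)$. By Lemma 2.7.1(ii) it has a lift $\Pi$ to $C(\mathcal R)$.

Suppose that $\kappa(\Pi)=\hbar^n\kappa_n+O(\hbar^{n+1})$. Then $p\kappa_n=0$, and $d_C\kappa_n=0$ by Lemma 2.6.1(i). Hence $\kappa_n=d_Cx$ for some $x$ with $px=0$. Replacing $\Pi$ by $\Pi-\hbar^nx$ removes this term. In the limit we obtain a solution
$$\Pi=\sum_{n\ge1}\hbar^n\Pi_n$$
in $C(\mathcal R)\subset C(\mathcal G(D))$, with $p\Pi=\hbar\pi$.

**Making the solution invariant.** Suppose that $\Pi_j\in\mathcal G(D)^{\mathfrak g}$ and $h\Pi_j=0$ for all $j<n$. The coefficient of $\hbar^n$ in $\kappa(\Pi)=0$ shows that $d_C\Pi_n\in\mathcal G(D)^{\mathfrak g}$. By Lemmas 2.7.1(iii) and 2.6.1(ii) we can arrange that $\Pi_n\in\mathcal G(D)^{\mathfrak g}$, without changing the lower terms.

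Next take the invariant element $\lambda=-(1+hd)^{-1}h\Pi_n$. It lies in the image of $h$, so $h\delta\lambda=\lambda$. Consequently
$$h(\Pi_n+\mathsf d\lambda)=h\Pi_n+(1+hd)\lambda=0 .$$
A second application of Lemma 2.6.1(ii) therefore achieves $h\Pi_n=0$. These modifications converge $\hbar$-adically.

**The star product.** The resulting element $P=m_0+\Pi$ is invariant and satisfies (3). By Proposition 2.5.1, the series $m=\mathrm{pr}\,P$ of invariant bidifferential operators satisfies (2), and $m_1=\Pi_1$.

The modifications changed $\Pi_1$ only by a $d_C$-coboundary. Setting $\eta=0$, we see that $m_1$ is cohomologous to a cocycle $w\in\mathcal R$ with $pw=\pi$. By Lemma 2.4.2,
$$m_1(f,g)-m_1(g,f)=\{f,g\}.$$
Finally we apply the twists of §2.5.2, which depend only on $(\mathfrak g,\phi)$. ∎

**2.8.1. Corollary.** *If $\phi$ spans $(\wedge^3\mathfrak g)^{\mathfrak g}$, then Theorem 2.8 holds for every associator $\Phi'$ for $\phi$.*

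This applies, for example, to a nonzero Cartan trivector of a complex or compact simple Lie algebra, of $\mathfrak{gl}_n$, or of $\mathfrak u(n)$.

*Proof.* Suppose that $\Phi'\equiv\Phi \bmod \hbar^n$ with $n\ge3$. The difference in order $n$ is an invariant cocycle, hence equal to $s\cdot\mathrm{hkr}(\phi)$ plus a coboundary. The substitution $\hbar\mapsto\hbar+\frac s2\hbar^{n-1}$, followed by a twist, removes it. Neither operation changes $m_1$. Iterating proves the claim. ∎

## 3. From dg Poisson to flat $A_\infty$

### 3.1. Higher Jacobiators

We recall the following from [Me, §2]. The algebra $\mathcal O(\mathcal M)=\wedge\mathfrak g^*\otimes\mathcal O(M)$ carries the Chevalley–Eilenberg differential $Q$. Let $\mathcal T$ be the Schouten algebra of polyvectors that are polynomial in the symbols $\eta^a$, $\iota_a$ and $\psi_a=\partial/\partial\eta^a$. We require the *arity*, meaning the degree in $(\iota,\psi)$, to be at least one.

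The differential $\delta_Q=[Q,\cdot]$ is acyclic on $\mathcal T$ in each arity. The higher Jacobiators $\nu=\sum_{n\ge1}\nu_{2n+1}$, with $\nu_j$ of arity $j$, solve
$$\delta_Q\nu+\tfrac12[\nu,\nu]+\phi=0.\tag{6}$$
Their recursive construction uses only the invariance of $\phi$. One has $\mu_j=\iota(\nu_j)$ for odd $j\geq 3$, and we put $\mu_j=0$ for even $j\ge4$.

Regarding $\nu$ as a formal map $\mathfrak g^*\to\wedge^2\mathfrak g$, one recognizes (6) as the modified classical dynamical Yang–Baxter equation. It is solved in closed form in [AM] and [EE, §3]. The element $J$ below plays a role similar to that of the dynamical twist of [EE].

### 3.2. An operad of universal operations

Let $\Phi$ be any associator for $\phi$. Let $B=U\mathfrak g\otimes\wedge\mathfrak g$ be the standard free resolution of the trivial module, with its coproduct $\Delta$.

By (1), the series $\Phi$ defines a monoidal structure on complexes of $\mathfrak g$-modules over $\mathbb K[[\hbar]]$. Hence
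$$\mathcal E(n)=\mathrm{Hom}_{\mathfrak g}(B,B^{\otimes n})[[\hbar]],$$
with left-bracketed tensor powers, is a dg operad. We denote its differential by $\delta_Q$. Its composition is undeformed modulo $\hbar^2$.

A $\Phi$-star product makes $\mathcal O(M)[[\hbar]]$ an associative algebra in this monoidal category. Therefore $\mathcal E$ acts on
$$\mathrm{Hom}_{\mathfrak g}(B,\mathcal O(M))[[\hbar]]=\mathcal O(\mathcal M)[[\hbar]].$$
The element $\Delta$ acts as the $\wedge\mathfrak g^*$-bilinear extension of $\star$.

The reduction $\mathcal E_0=\mathcal E/\hbar\mathcal E$ consists of the polydifferential operators in the symbols $\eta^a,\iota_a,\partial_a$, and $b=[\Delta,\cdot]$ is its Hochschild differential. The map $\mathrm{hkr}:\mathcal T\to\mathcal E_0$ commutes with $\delta_Q$. By the Hochschild–Kostant–Rosenberg theorem, it identifies $\mathcal T$, as a Lie algebra, with the $b$-cohomology of $\mathcal E_0$ in arities $\ge1$.

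**3.2.1. Lemma.** *Let $\mathcal H$ be the $b$-cohomology of the truncated complex $\prod_{n\ge3}\mathcal E_0(n)$. Then $\mathcal H$ is $\delta_Q$-acyclic in each arity.*

*Proof.* In arities $\ge4$, the space $\mathcal H$ coincides with $\mathcal T$. In arity 3 it is the space $Z$ of all $b$-cocycles.

The $b$-cohomology of the complex
$$0\to\mathcal E_0(1)\to\mathcal E_0(2)\to Z\to0$$
is $\mathcal T$ in arities $1,2,3$. Its total complex is therefore acyclic.

The counit of $B$ gives $\delta_Q$-quasi-isomorphisms from $\mathcal E_0(1)$ and $\mathcal E_0(2)$ to $\mathrm{Hom}_{\mathfrak g}(B,\mathbb K)$. Up to sign they are compatible with $b$. So $b:\mathcal E_0(1)\to\mathcal E_0(2)$ is a quasi-isomorphism, and $Z$ is acyclic. ∎

### 3.3. Proposition (quantum Jacobiators)

*For every associator $\Phi$ for $\phi$ there is a degree one element*
$$J=\Delta+\hbar\,\mathrm{hkr}(\nu)+O(\hbar^2)$$
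*of the Lie algebra $\prod_{n\ge2}\mathcal E(n)$, with $J-\Delta$ concentrated in arities $\ge3$, such that*
$$E(J):=\hbar\,\delta_QJ+\tfrac12[J,J]=0 .$$

*Proof.* We have $\delta_Q\Delta=0$ and $\frac12[\Delta,\Delta]=\hbar^2\mathrm{hkr}(\phi)+O(\hbar^3)$. By (6), for $J=\Delta+\hbar\,\mathrm{hkr}(\nu)$ we get
$$E(J)=\tfrac12\hbar^2\big([\mathrm{hkr}\,\nu,\mathrm{hkr}\,\nu]-\mathrm{hkr}[\nu,\nu]\big)+O(\hbar^3).$$
The coefficient of $\hbar^2$ is $b$-exact and has arity $\ge5$. Adding a term of order $\hbar^2$ and arity $\ge4$ to $J$ makes $E(J)=O(\hbar^3)$.

Suppose now that $E(J)=\hbar^kE_k+O(\hbar^{k+1})$ with $k\ge3$. This element lies in arities $\ge3$. It is killed by the operator
$$\hbar\delta_Q+[J,\cdot]=b+\hbar\delta_\nu+O(\hbar^2),\qquad \delta_\nu=\delta_Q+[\mathrm{hkr}\,\nu,\cdot].$$
The square of this operator is $[E(J),\cdot]=O(\hbar^3)$. Hence $\delta_\nu$ induces a differential on $\mathcal H$, and $E_k$ defines a $\delta_\nu$-cocycle there.

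The operator $[\mathrm{hkr}\,\nu,\cdot]$ raises arity. So Lemma 3.2.1 and induction on arity show that $(\mathcal H,\delta_\nu)$ is acyclic. Thus
$$E_k=\delta_\nu y+by',\qquad by=0,$$
for some $y,y'$ of arity $\ge3$.

Replace $J$ by $J-\hbar^{k-1}y-\hbar^ky'$. Since $2k-2\ge k+1$, this gives $E(J)=O(\hbar^{k+1})$. The term of order $\hbar$ is unchanged, and the process converges. ∎

### 3.4. Main Theorem

*Let $\star$ be a $\Phi$-star product for a quasi-Poisson structure $\pi$ on $M$; by Theorem 2.8 one exists for every action of type (A) or (B). Then $\mathcal O(\mathcal M)[[\hbar]]$ carries a polydifferential $A_\infty$ structure with zero curvature and*
$$\mathsf m_1=Q,\qquad\mathsf m_2=\star,\qquad\mathsf m_n=\hbar^{n-1}\mathrm{hkr}(\mu_n)+O(\hbar^n)\quad(n\ge3).$$
*Each $\mathsf m_n$ with $n\ge3$ is the iterated product $\star$ composed with an operator depending only on $(\mathfrak g,\Phi)$.*

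*Proof.* By Proposition 3.3, the operations $\hbar Q$ and $J$ together satisfy the $A_\infty$ relations on $\mathcal O(\mathcal M)[[\hbar]]$. Multiplying the operation of arity $n$ by $\hbar^{n-2}$ preserves these relations and gives the stated operations. ∎

The skew-symmetrized leading terms of this structure are $Q$, $\hbar\pi$ and $\hbar^{n-1}\mu_n$, so its classical limit is $\mu_\hbar$.

**3.4.1. Corollary.** *In types (A) and (B), the space $H^\bullet(\mathfrak g,\mathcal O(M))[[\hbar]]$ is an associative deformation of $H^\bullet(\mathfrak g,\mathcal O(M))$. In degree zero it quantizes the Poisson algebra $\mathcal O(M)^{\mathfrak g}$.*

*Proof.* The differential $\mathsf m_1=Q$ is undeformed, and $\mathsf m_2$ is associative on its cohomology. ∎

### 3.5. Examples

**Coboundary Lie bialgebras.** Let $M=G$ be simply connected, acting on itself by translations. As noted in [EE, §4], quantizing its quasi-Poisson structures amounts to the twist quantization of coboundary Lie bialgebras. Theorem 2.8 provides such twists inside $U\mathfrak g^{\otimes2}[[\hbar]]$. The construction of [EH] allows the Lie bracket to deform.

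**Homogeneous spaces.** Theorem 2.8 applies to every invariant quasi-Poisson structure on $G/S$, where $G$ is connected and $G$ and $S$ are both compact or both complex reductive. There is no condition on the rank of $S$.

**Moduli spaces of flat connections.** Let $M_{\Sigma,V}(G)$ be a framed moduli space with its Fock–Rosly quasi-Poisson structure. For any $G$ with an invariant scalar product, Li-Bland and Ševera [LS] construct $\Phi$-star products on it. Theorem 3.4 extends them to flat $A_\infty$ quantizations of the derived moduli spaces of [Me, §3].

Pulmann [Pu] gives explicit isomorphisms between the star products arising from different decompositions of $\Sigma$. Since $J$ is universal, these induce strict isomorphisms of the $A_\infty$-algebras.
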